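# A short proof of the Pollington–Velani theorem by rounding to the nearest integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the convergence theorem of Pollington and Velani for absolutely friendly measures. It uses the pigeonhole principle, Fubini's theorem, and the fact that $0$ is a nearest integer to every number in $[-\frac12,\frac12]$. It needs no simplex lemma, covering lemma or doubling condition. The same rounding inequality also gives a one-page proof that friendly measures and nondegenerate manifolds are strongly extremal, without quantitative non-divergence.

## 1. The theorem and its earlier proofs

Put $\omega=1+1/d$. We write $B(x,r)$ for an open Euclidean ball and $S^{(\eta)}$ for the open $\eta$-neighbourhood of a set $S$. Throughout, $\psi:\mathbb N\to(0,\infty)$ is non-increasing, and

$$W(\psi)=\Big\{y\in\mathbb R^d:\ \max_i|y_i-p_i/q|\le\psi(q)\ \text{ for infinitely many }(p,q)\in\mathbb Z^d\times\mathbb N\Big\}.$$

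Let $\mu$ be a finite Borel measure carried by a closed set $K\subset\mathbb R^d$. It is *absolutely $\alpha$-decaying*, where $\alpha>0$, if there are $C,r_0>0$ such that

$$\mu\big(B(x,r)\cap L^{(\eta)}\big)\le C(\eta/r)^\alpha\,\mu\big(B(x,r)\big)\tag{1}$$

for all $x\in K$, $0<r<r_0$, $\eta>0$ and all affine hyperplanes $L$. The version with closed balls or neighbourhoods implies this one by taking limits. If $\mu$ is also doubling, it is called *absolutely $\alpha$-friendly*.

**Theorem 1.** *If $\mu$ is absolutely $\alpha$-decaying and $\sum_n n^{\alpha\omega-1}\psi(n)^\alpha<\infty$, then $\mu(W(\psi))=0$.*

This is the main theorem of Pollington and Velani [PV, Theorem 1], who also assume that $K$ is compact and $\mu$ is doubling. The case $d=1$ is due to Weiss [W]. Sharp criteria are now known for self-similar measures [BHZ], by much deeper methods that do not cover general absolutely friendly measures.

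### Earlier proofs

The proof in [PV] has three preparatory parts.

1. The series is condensed, and $\psi(2^k)$ is shown to be small compared with $2^{-k\omega}$.
2. A covering lemma gives a cover of $K$ at scale $2^{-k\omega}$. Doubling controls its total mass.
3. The *simplex lemma*, proved by comparing a determinant with a volume, puts the relevant rational points near each ball on one hyperplane.

Then (1) and the Borel–Cantelli lemma finish the proof.

The simplest later version I know is that of Kleinbock and de Saxcé [KS, §4.1], written for quadrics. It uses a cover of bounded multiplicity, so it already avoids doubling, but it still needs a cover and a simplex lemma. The elementary extremality proof in [DFSU] also rests on the simplex lemma, and the lemma remains the tool used in recent work [HL, §5].

### What is new

We do not study the configuration of the rational points. A one-line inequality, (2) below, compares one point with one rational. It shows that near any point a hyperplane supplied by pigeonhole is at least as close as every rational of bounded denominator. This replaces part 3.

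The inequality holds whatever the size of the approximation error, so no smallness reduction is needed. Integrating over all balls replaces part 2. The series of the theorem then appears directly as a bound for an integral, without condensation.

From [PV] we keep the idea of applying (1) to one hyperplane in each small ball. The integrality used in (2) is the one behind Khintchine's transference principle. Lines and hyperplanes of small height have been attached to rational points in work on badly approximable vectors [BPV, GY]. Averaging over balls is a standard device.

Section 2 is the entire proof of Theorem 1. Section 3 deduces the other theorem of [PV]. Section 4 shows that (2) also handles manifolds, which the argument of [PV] does not reach.

## 2. Proof of Theorem 1

For $Q\in\mathbb N$ let $F_Q=\{p/q:\ p\in\mathbb Z^d,\ 1\le q\le Q\}$. An *integer form* is a function $\ell(y)=a\cdot y+b$ with $a\in\mathbb Z^d\setminus\{0\}$ and $b\in\mathbb Z$. We use Dirichlet's pigeonhole argument:

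> **(D)** If $z\in\mathbb R^d$ and $H_1,\dots,H_d>0$ have product $N\in\mathbb N$, then some integer form has $|a_i|\le H_i$ for all $i$ and $|\ell(z)|<1/N$.

Indeed, the box $\prod[0,H_i]$ contains more than $N$ integer vectors $u$. For two of them the fractional parts of $u\cdot z$ differ by less than $1/N$. Let $a$ be their difference.

**Rounding.** Let $\ell$ be an integer form, and suppose that $|\ell(y)|\le 1/(2Q)$ and $1\le q\le Q$. Then $0$ is a nearest integer to $q\ell(y)$. Since $q\ell(p/q)$ is an integer,

$$|\ell(y)|\le|\ell(y)-\ell(p/q)|=|a\cdot(y-p/q)|.\tag{2}$$

Dividing by $|a|$, we see that $y$ is at least as close to the hyperplane $L=\{\ell=0\}$ as it is to $F_Q$.

**Averaging.** Put $r=d^{-1/2}(4Q)^{-\omega}$, with $Q$ so large that $2r<r_0$. Let $z\in\mathbb R^d$. By (D), some integer form has $|a|\le\sqrt d\,(4Q)^{1/d}$ and $|\ell(z)|<1/(4Q)$. As $|a|r\le1/(4Q)$, we have $|\ell|<1/(2Q)$ on $B(z,r)$. So by rounding, $F_Q^{(\eta)}\cap B(z,r)\subset L^{(\eta)}$ for every $\eta>0$.

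If $B(z,r)$ contains a point $x\in K$, then $B(z,r)\subset B(x,2r)\subset B(z,3r)$, and (1) gives

$$\mu\big(F_Q^{(\eta)}\cap B(z,r)\big)\le C\Big(\frac{\eta}{2r}\Big)^{\alpha}\mu\big(B(z,3r)\big).$$

If it does not, the left side is $0$ and the inequality still holds. Integrate over $z\in\mathbb R^d$, using Fubini's identity $\int\mu(S\cap B(z,t))\,dz=\mu(S)\operatorname{vol}B(0,t)$. We obtain

$$\mu\big(F_Q^{(\eta)}\big)\le 3^dC\Big(\frac{\eta}{2r}\Big)^{\alpha}\mu(\mathbb R^d)\ll(Q^\omega\eta)^\alpha.\tag{3}$$

**Summing.** Let $A_n$ be the $2d\,\psi(n)$-neighbourhood of $F_{2n}$, and put $h=\sum_n\mathbf 1_{A_n}/n$. By (3), $\mu(A_n)/n\ll n^{\alpha\omega-1}\psi(n)^\alpha$ for large $n$. Hence $\int h\,d\mu<\infty$.

If $\max_i|y_i-p_i/q|\le\psi(q)$, then $y\in A_n$ for all $n$ with $q/2\le n\le q$. These terms contribute at least $1/2$ to $h(y)$. For $y\in W(\psi)$ this happens for arbitrarily large $q$, so $h(y)=\infty$. Therefore $\mu(W(\psi))=0$. ∎

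## 3. The Hausdorff measure theorem

The second theorem of [PV] follows from (3), with no further use of hyperplanes. Only the lower of the two mass bounds assumed there is needed.

**Theorem 2.** *Let $\mu$ be absolutely $\alpha$-decaying, with $K$ compact. Suppose there are $c,\delta>0$ such that $\mu(B(x,r))\ge cr^\delta$ for $x\in K$ and $r<r_0$. If $s\ge0$ and $\sum_n n^{\alpha\omega-1}\psi(n)^{\alpha+s-\delta}<\infty$, then $\mathcal H^s(K\cap W(\psi))=0$.*

*Proof.* Put $\beta=\alpha+s-\delta$. Convergence forces $\beta>0$ and $\psi\to0$, since otherwise $\psi^\beta$ is bounded below by a positive constant. Grouping the terms with $2^{k-1}<n\le2^k$ gives $\sum_k2^{k\alpha\omega}\psi(2^k)^\beta<\infty$.

Let $\eta_k=2d\,\psi(2^k)$ and $E_k=K\cap F_{2^{k+1}}^{(\eta_k)}$. Choose a maximal $2\eta_k$-separated subset of $E_k$, with $N_k$ points. The balls of radius $\eta_k$ about these points are disjoint and lie in $F_{2^{k+1}}^{(2\eta_k)}$. So for large $k$, (3) gives $N_k\eta_k^\delta\ll(2^{k\omega}\eta_k)^\alpha$. Hence $\sum_kN_k\eta_k^s<\infty$.

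The balls of radius $2\eta_k$ about the same points cover $E_k$. Also $K\cap W(\psi)\subset\bigcup_{k\ge j}E_k$ for every $j$. Letting $j\to\infty$ proves the theorem. ∎

## 4. Beyond absolute decay

This section is not needed for Theorems 1 and 2.

The simplex lemma concerns a small ball, whereas (2) holds on the whole slab $|\ell|\le1/(2Q)$. We may therefore enlarge a ball until the support of the measure leaves the slab. This removes the need for *absolute* decay.

Let $U\subset\mathbb R^m$ be open, let $\mu$ be a locally finite Borel measure on $U$ with support $K$, and let $f:U\to\mathbb R^d$ be continuous. Write $\|g\|_B=\sup_{B\cap K}|g|$. Assume there are $C,\alpha>0$ such that, for every nonconstant affine function $\ell$ and every ball $B\subset U$ centred in $K$, the function $g=\ell\circ f$ satisfies

$$\|g\|_B>0,\qquad \mu\{y\in B:|g(y)|<\varepsilon\}\le C\big(\varepsilon/\|g\|_B\big)^\alpha\mu(B)\quad\text{for all }\varepsilon>0.\tag{4}$$

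These are the usual "nonplanar" and "$(C,\alpha)$-good" conditions.

**Theorem 3.** *Assume (4).*

*(a) If $\sum_n n^{\alpha\omega-1}\psi(n)^\alpha<\infty$, then $f(y)\notin W(\psi)$ for $\mu$-almost every $y$.*

*(b) (Strong extremality.) For every $\gamma>0$ and $\mu$-almost every $y$, only finitely many $q\in\mathbb N$ satisfy $\prod_i\operatorname{dist}(qf_i(y),\mathbb Z)\le q^{-1-\gamma}$.*

The choice of radii below follows [KM, §4], and the selection of balls is the easy case of Besicovitch's argument. Inequality (2) takes the place of the induction over chains of sublattices in [KM].

*Proof.* Let $E=K\cap\overline B(x_0,t)$, where $x_0\in K$ and $B(x_0,5t)\subset U$. Countably many such compact sets cover $K$, so it suffices to work in $E$. Given $\eta_1,\dots,\eta_d>0$ with geometric mean $\eta$, put

$$A=\{y\in E:\ \text{some }p/q\in F_Q\text{ has }|f_i(y)-p_i/q|<\eta_i\text{ for all }i\}.$$

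We claim that

$$\mu(A)\ll(Q^\omega\eta)^\alpha\qquad\text{for }Q\ge Q_0,\tag{5}$$

where $Q_0$ and the implied constant do not depend on $Q$ or the $\eta_i$.

*Radii.* By (4), $\ell\mapsto\max_E|\ell\circ f|$ is a norm on the finite-dimensional space of affine functions. So we can choose $Q_0$ such that this norm is at least $1/(2Q_0)$ on every integer form.

Put $H_i=(4Q)^{1/d}\eta/\eta_i$, so that $\prod H_i=4Q$. Consider the integer forms that have $|a_i|\le H_i$ for all $i$ and satisfy $|\ell\circ f|<1/(2Q)$ somewhere on $E$. There are finitely many, since $f(E)$ is bounded. For each of them the set

$$Z_\ell=\{y\in E:\ |\ell(f(y))|\ge1/(2Q)\}$$

is compact and nonempty. By (D) with $z=f(x)$, every $x\in E$ lies outside one of these sets. Thus $\rho(x)=\max_\ell\operatorname{dist}(x,Z_\ell)$ is a continuous function from $E$ to $(0,2t]$.

*One ball.* Fix $x\in E$ and a form $\ell$ attaining this maximum. If $y\in A\cap B(x,\rho(x))$, then $y\notin Z_\ell$, so (2) gives

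$$|\ell(f(y))|<\sum_iH_i\eta_i=d(4Q)^{1/d}\eta.$$

Every ball $B=B(x,\rho')$ with $\rho(x)<\rho'<3t$ lies in $U$ and meets $Z_\ell$, so $\|\ell\circ f\|_B\ge1/(2Q)$. Applying (4) and letting $\rho'\downarrow\rho(x)$, we get

$$\mu\big(A\cap B(x,\rho(x))\big)\le C\big(2dQ(4Q)^{1/d}\eta\big)^\alpha\,\mu\big(\overline B(x,\rho(x))\big).\tag{6}$$

*All balls.* Choose $x_1,x_2,\dots$ successively, with $x_j$ maximising $\rho$ on the compact set $E\setminus\bigcup_{i<j}B(x_i,\rho(x_i))$. For $i<j$,

$$|x_i-x_j|\ge\rho(x_i)\ge\rho(x_j)\ge\min_E\rho>0.$$

So the process stops, and the chosen open balls cover $E$.

Suppose $y\ne x_i,x_j$ lies in both the $i$th and the $j$th closed ball. Then $x_ix_j$ is a longest side of the triangle $x_iyx_j$, so the angle at $y$ is at least $60^\circ$. Hence the closed balls have multiplicity bounded in terms of $m$. They all lie in $\overline B(x_0,3t)$, which has finite measure. Summing (6) proves (5).

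*(a)* Take all $\eta_i$ equal in (5). This gives the bound (3) for the measure $f_*(\mu|_E)$, and the summing step of Section 2 applies unchanged.

*(b)* Let $Q=2^k\ge\max(2,Q_0)$, and suppose $y\in E$ has a solution $q\in(Q/2,Q]$. The numbers $e_i=\operatorname{dist}(qf_i(y),\mathbb Z)/q$ lie in $[0,1]$ and have product at most $P=(Q/2)^{-d-1-\gamma}\le1$. Increase them within $[0,1]$ until their product equals $P$. Each is then at least $P$.

Let $\eta_i$ be the integer power of $2$ in $(e_i,2e_i]$. Then $y$ lies in the corresponding set $A$, and $Q^\omega\eta\le2Q^\omega P^{1/d}\ll Q^{-\gamma/d}$. Since $P\le\eta_i\le2$, only $O(k^d)$ tuples $(\eta_i)$ occur. By (5), the set of such $y$ has measure $O(k^d2^{-k\alpha\gamma/d})$. This is summable in $k$, and the Borel–Cantelli lemma finishes the proof. ∎

Theorem 3 has two standard special cases.

**Friendly measures.** Take $f$ to be the identity. By definition, a friendly measure satisfies (4) in a neighbourhood of almost every point. So (b) gives the strong extremality theorem of Kleinbock, Lindenstrauss and Weiss [KLW]. Doubling is not used; that it can be dropped was first shown in [DFSU]. Part (a) extends Theorem 1, with the same series, to friendly measures with decay exponent $\alpha$.

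**Manifolds.** Take $\mu$ to be Lebesgue measure. Let $f$ be $C^l$, and suppose its partial derivatives of orders $1,\dots,l$ at $x_0$ span $\mathbb R^d$. The calculus estimate [KM, Proposition 3.4] states that the measure inequality in (4) then holds on a neighbourhood of $x_0$, with $\alpha=1/(ml)$. The spanning condition persists near $x_0$, which gives $\|g\|_B>0$ there. So (b) gives the theorem of Kleinbock and Margulis that nondegenerate manifolds are strongly extremal [KM, Theorem A].

These strong extremality statements are known. To my knowledge, the proof given here is new.
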